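\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\Gp}{{}^pG}
\newcommand{\Hp}{{}^pH}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}

\title{Spatial preferential attachment:\\ a short proof of nonrobustness}
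\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider vertex percolation on the degree-driven spatial preferential
attachment graph, whose attachment rule has asymptotic slope
\(\gamma\in(0,1)\) and whose profile varies regularly with index
\(-\delta<-1\). Gracar and M\"onch recently proved the conjecture of Jacob and
M\"orters that this graph is not robust when
\[
  \delta\left(\frac1\gamma-1\right)>1 .
\]
We give a short proof. It takes place entirely in the finite graph, and it
handles all dependence between edges with one supermartingale. It also gives a
stronger conclusion: for every \(\rho>\max\{\gamma,1/2\}\) and all sufficiently
small retention probabilities, the largest component in volume \(t\) has
\(O_{\PP}(t^\rho)\) vertices.

\medskip\noindent
\emph{MSC:} 60K35, 05C80, 60G55.\\
\emph{Keywords:} spatial preferential attachment, robustness, percolation,
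supermartingale, scale-free networks.
\end{abstract}

\section{Introduction}

In the spatial preferential attachment model of Jacob and
M\"orters~\cite{JM15}, vertices arrive one at a time on a torus and favour
parents that are nearby and already have many children. The resulting graphs
are both scale-free and clustered. Two exponents describe them. The slope
\(\gamma\in(0,1)\) of the attachment rule sets the power-law exponent
\(\tau=1+1/\gamma\) of the degrees, and the decay exponent \(\delta>1\) of the
profile sets the frequency of long edges.

Such a network is called robust if it keeps a giant component however small the
probability with which its vertices are retained. Jacob and
M\"orters~\cite{JM17} established robustness for \(\delta(1/\gamma-1)<1\) and
conjectured that it fails for \(\delta(1/\gamma-1)>1\). They confirmed this for
\(\gamma<1/2\) and, if \(d=1\), for \(\gamma<(\delta-1)/\delta\). The same
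boundary was then found by Gracar, L\"uchtrath and M\"orters~\cite{GLM21} in the
age-dependent random connection model of~\cite{GGLM19}, where degrees are
replaced by a function of age and edges are independent given the vertices. The
full conjecture was proved by Gracar and M\"onch~\cite{GM26}.

A proof has to overcome two obstacles. The edges of a path are positively
correlated, since one new vertex can raise the degrees of many vertices of the
path at once. Moreover, for \(\gamma\ge1/2\) there are too many paths for a
plain first moment bound, even if edges are independent. The proof
in~\cite{GM26} passes to an affine attachment rule and to the infinite-volume
limit. For the first obstacle it follows~\cite{JM17}. A path is turned into a
quick path and split into parts of at most four edges, the parts are shown to
have disjoint witnesses, and the BK inequality for marked Poisson processes is
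combined with moment bounds for a Yule process. For the second it
follows~\cite{GLM21}, contracting the path to a skeleton and counting the
contractions with binary trees. A Borel--Cantelli argument excludes infinite
components, and local convergence leads back to finite graphs.

Our proof starts from the observation that disjointness is not needed. It is
enough that each new vertex raises the degrees of \emph{boundedly many} vertices
of the path. Suppose that a constant \(a\) is added to all degrees. If \(a\) is
large, boundedly many simultaneous increments change a product of degrees by a
factor close to one. To first order their effects add up, and the mean of a sum
does not see correlations. The price is an arbitrarily small increase of
\(\gamma\), which the strict inequality allows. The bounded overlap itself is
easy to arrange. Declare vertices with a common child to be linked. Then the
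parents of any vertex form a clique, so at most two of them lie on a shortest
path. The probability of the whole path can now be estimated with a single
supermartingale, in place of the splitting procedure and the BK inequality.

The paths are summed by cutting them at their oldest vertices, which takes two
short inductions. The result bounds the component sizes of the finite graph
directly. We therefore need neither a limit graph nor a monotone coupling, and
we obtain a polynomial bound on the largest component (Theorem~B) where
\cite{GM26} gives \(o(t)\).

Several ingredients come from earlier work. The use of common children as
shortcuts, whether or not they are retained, is due to~\cite{JM17}.
Deterministic short edges and the two-edge estimate of Lemma~\ref{lem:spatial}
are due to~\cite{GLM21}. Using both kinds of shortcut to get a pointwise product
bound for paths is the strategy of~\cite{GM26}, whose notation we largely keep.
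Our first induction is the binary-tree count of~\cite{GLM21} in recursive form,
and a similar recursion appears in~\cite{GGM22}. Treating paths through very old
vertices separately is a standard truncation; see~\cite{DMM12}. Finally,
martingales built from products of degrees were used by M\'ori~\cite{Mori05} for
preferential attachment trees, where each new vertex has exactly one parent.

Section~\ref{sec:model} contains the model and the statements, and
Section~\ref{sec:spatial} two elementary integrals. The supermartingale is
constructed in Section~\ref{sec:dynamic} and applied to induced paths in
Section~\ref{sec:links}. We sum over paths in Section~\ref{sec:moment} and
deduce the theorems in Section~\ref{sec:components}.

\section{Model and result}\label{sec:model}

Let \(\T_t\) be the \(d\)-dimensional torus of volume \(t\), where \(d\ge1\),
and write \(|x-y|\) for its metric. A point \(\x=(x,s)\in\T_t\times(0,1]\) has
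position \(x\) and birth time \(s\). We write \(\y\succ\x\) if \(\y\) is younger
than \(\x\), that is, born later. The vertices of \(G^t\) are the points of a
Poisson process \(\cX\) of unit intensity on \(\T_t\times(0,1]\). When
\(\y=(y,u)\) is born, it is joined to each older vertex \(\x=(x,s)\),
independently given the past, with probability
\begin{equation}\label{eq:rule}
  \varphi\left(\frac{u\,|x-y|^d}{f(Z_{\x}(u-))}\right).
\end{equation}
If they are joined, \(\x\) is a \emph{parent} of \(\y\) and \(\y\) is a
\emph{child} of \(\x\). Here \(Z_{\x}(v)\) counts the children of \(\x\) born no
later than \(v\).

Throughout, the attachment rule \(f:\N_0\to(0,\infty)\) is nondecreasing with
\(f(k)/k\to\gamma\in(0,1)\). The profile \(\varphi:[0,\infty)\to(0,1)\) is
nonincreasing, varies regularly at infinity with index \(-\delta<-1\), and
satisfies
\begin{equation}\label{eq:normal}
  \int_{\R^d}\varphi(\|z\|^d)\dd z=1 .
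\end{equation}
After \(G^t\) has been built, each vertex is retained independently with
probability \(p\). The retained vertices induce the graph \(\Gp^t\), whose two
largest components are \(C_1(\Gp^t)\) and \(C_2(\Gp^t)\).

\begin{thmA}[{\cite{JM17,GM26}}]
In every dimension \(d\ge1\), the following hold as \(t\to\infty\).
\begin{enumerate}[label=(\roman*)]
\item Let \(\delta(1/\gamma-1)<1\). For each \(p\in(0,1]\) there is
  \({}^p\theta>0\) such that \(|C_1(\Gp^t)|/t\to{}^p\theta\) and
  \(|C_2(\Gp^t)|/t\to0\) in probability. Thus the network is robust.
\item Let \(\delta(1/\gamma-1)>1\). There is \(p_*>0\) such that
  \(|C_1(\Gp^t)|/t\to0\) in probability whenever \(0<p<p_*\). Thus the network
  is not robust.
\end{enumerate}
\end{thmA}

Part (i) is the published result \cite[Proposition~14]{JM17}. It is quoted
in~\cite{GM26}, and we quote it in the same way. Part (ii) is the theorem proved
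in~\cite{GM26}. We prove it from scratch, in the following quantitative form.
Let \(N_k\) be the number of vertices of \(\Gp^t\) whose component has at least
\(k\) vertices.

\begin{thmB}
Let \(\delta(1/\gamma-1)>1\) and \(\max\{\gamma,1/2\}<\rho<1\). There is
\(p_*>0\) such that, for all \(0<p<p_*\), \(t>0\) and real \(k\ge1\),
\[
  \EE N_k\le C_\rho\,t\,k^{1-1/\rho},
  \qquad\text{where } C_\rho=\frac2{1-\rho}+\frac4{2\rho-1}.
\]
In particular, \(\PP\{|C_1(\Gp^t)|\ge k\}\le C_\rho\,t\,k^{-1/\rho}\).
\end{thmB}

\begin{remark}[The exponent]
For \(\gamma\ge1/2\) one can take \(\rho\) arbitrarily close to \(\gamma\), at
the cost of decreasing \(p_*\). The exponent \(1-1/\rho\) then approaches
\(1-1/\gamma\), the tail exponent of the size-biased degree distribution. Jahnel,
L\"uchtrath and Ortgiese~\cite{JLO} showed that the latter governs cluster sizes
in the soft Boolean model at low intensity when \(\gamma<1/2\).
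\end{remark}

We now assume the hypotheses of Theorem~B and fix our constants, none of which
depends on \(t\) or \(p\). Choose \(\beta\in(\gamma,\rho)\) with
\(\delta(1/\beta-1)>1\), and then \(\eta\in(1,\delta)\) with
\[
  \kappa:=\eta(1-\beta)-\beta>0 .
\]
Regular variation gives \(r^\eta\varphi(r)\to0\) as \(r\to\infty\). As
\(\varphi\) is bounded, there is \(c\ge1\) with
\begin{equation}\label{eq:envelope}
  \varphi(r)\le c\,r^{-\eta},\qquad r>0 .
\end{equation}
Next take \(a\ge1\) so large that \(\omega:=\exp(4\eta/a)\) satisfies
\begin{equation}\label{eq:a}
  \omega f(k)\le\beta(k+a),\qquad k\in\N_0 .
\end{equation}
This is possible because \(f(k)\le\gamma'k+c'\) for some \(\gamma'<\beta\) and
\(c'<\infty\), while \(\omega\to1\) as \(a\to\infty\). For \(\x=(x,s)\) and
\(\y=(y,u)\) put
\[
  g(s,u)=(s\wedge u)^\beta(s\vee u)^{1-\beta},\qquad
  q(\x,\y)=g(s,u)\,|x-y|^d,\qquad
  K(\x,\y)=1\wedge q(\x,\y)^{-\eta}.
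\]

For a finite set \(F\subset\T_t\times(0,1]\), let \(\PP_F\) be the law of the
graph built by~\eqref{eq:rule} on the vertex set \(\cX\cup F\). Prescribed
points are always assumed to have distinct birth times, which excludes only null
sets from our integrals. We use the Mecke formula \cite[Theorem~4.4]{LP17} in
the form
\begin{equation}\label{eq:mecke}
  \EE_F\sum_{\substack{\z_1,\dots,\z_m\in\cX\\ \text{distinct}}}
  \Phi(\z_1,\dots,\z_m;G^t)
  =\int\EE_{F\cup\{\z_1,\dots,\z_m\}}\Phi(\z_1,\dots,\z_m;G^t)
  \dd\z_1\cdots\dd\z_m
\end{equation}
for measurable \(\Phi\ge0\). This follows from the usual form by conditioning on
the vertex set.

\section{Spatial integrals}\label{sec:spatial}

The two estimates below are those of \cite[Section~3]{GM26}, transferred to the
torus. Put
\[
  J=\int_{\R^d}\big(1\wedge\|z\|^{-d\eta}\big)\dd z<\infty,
  \qquad
  A=2^{d\eta+1}J/\kappa .
\]

\begin{lemma}\label{lem:spatial}
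\begin{enumerate}[label=(\roman*)]
\item For \(\x=(x,s)\) and \(u\in(0,1]\), we have
  \(\int_{\T_t}K(\x,(y,u))\dd y\le J/g(s,u)\).
\item If \(q(\x,\y)>1\), then
  \(\int_{\z\succ\x,\y}K(\x,\z)K(\z,\y)\dd\z\le A\,K(\x,\y)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), identify \(\T_t\) with a cube centred at \(x\), extend the integral to
\(\R^d\), and rescale.

For (ii), let \(\x=(x,s)\) and \(\y=(y,u)\) with \(s\le u\), and put
\(L=|x-y|^d\). Fix the birth time \(v>u\) of \(\z=(z,v)\). At least one of
\(|z-x|\) and \(|z-y|\) is at least \(|x-y|/2\). Bound the corresponding kernel
by \(q^{-\eta}\) and integrate the other one by (i). This gives
\begin{align*}
  \int_{\T_t}K(\x,\z)K(\z,\y)\dd z
  &\le 2^{d\eta}JL^{-\eta}
  \left(\frac{g(s,v)^{-\eta}}{g(u,v)}+\frac{g(u,v)^{-\eta}}{g(s,v)}\right)\\
  &\le 2^{d\eta+1}JL^{-\eta}s^{-\beta\eta}u^{-\beta}v^{-1-\kappa},
\end{align*}
since \(g(s,v)\le g(u,v)\) and \(\eta>1\) make the first fraction the larger
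one. The integral of the right side over \(v>u\) is at most
\(AL^{-\eta}s^{-\beta\eta}u^{-\beta-\kappa}=A\,q(\x,\y)^{-\eta}=A\,K(\x,\y)\).
\end{proof}

\section{A dynamic product estimate}\label{sec:dynamic}

The next proposition is the only place where we use the attachment
rule~\eqref{eq:rule}. Put \(b=c\,a^\eta\ge1\).

\begin{proposition}\label{prop:product}
Let \(P\subseteq F\) be finite sets of points. Let \(E\) be a set of pairs
\(e=(\x,\y)\in P\times F\) with \(\y\succ\x\), such that no point is the older
entry of more than two pairs. Let \(\cA(P,E)\) be the event that all pairs in
\(E\) are edges of \(G^t\) and that every vertex of \(G^t\) has at most two
parents in \(P\). Then
\[
  \PP_F\big(\cA(P,E)\big)\le\omega^{|F|}\prod_{e\in E}b\,K(e).
\]
\end{proposition}

\begin{proof}
Removing from \(E\) a pair with \(q(e)\le1\) enlarges the event and does not
increase the bound. So we may assume that \(K(e)=q(e)^{-\eta}\) for all
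\(e\in E\).

Let \(\cF_v\) be generated by the vertices born up to time \(v\) and the edges
between them. Let \(\sigma\) be the first birth time of a vertex with three or
more parents in \(P\), and \(\sigma=\infty\) if there is none. For
\(e=(\x,\y)\in E\) with birth times \(s<u\), put \(W_e(v)=a+Z_{\x}(v)\) and
\[
  M_e(v)=
  \begin{cases}
    1, & 0\le v<s,\\[2pt]
    \big(W_e(v)/a\big)^\eta\,(s/v)^{\beta\eta}, & s\le v<u,\\[2pt]
    \1\{e\text{ is an edge}\}\big/\big(bK(e)\big), & u\le v\le1 .
  \end{cases}
\]
Note that \(M_e\) does not jump at \(s\). We call \(e\) \emph{active} at time
\(v\) if \(s<v<u\), and write \(E_v\) for the set of active pairs. The process
\[
  M(v)=\1\{v<\sigma\}\prod_{e\in E}M_e(v)
\]
is adapted, and it is bounded by a polynomial in the Poisson variable
\(|\cX|\). We have \(M(0)=1\), and \(M(1)=\prod_e(bK(e))^{-1}\) on
\(\cA(P,E)\). It therefore suffices to prove that
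\(\EE_FM(1)\le\omega^{|F|}\). We show that \(\EE_FM(v)\) does not increase
between the birth times of \(F\), and that it grows by a factor of at most
\(\omega\) at each of them.

\emph{The effect of one birth.} Suppose that a vertex is born at time \(v\). For
\(e\in E_v\), let \(I_e\) indicate that it is a child of the older entry of
\(e\), and put
\[
  h=\eta\sum_{e\in E_v}\frac{I_e}{W_e(v-)} .
\]
If the new vertex has three or more parents in \(P\), then \(M(v)=0\). Otherwise
at most four of the \(I_e\) are nonzero. Then \(h\le4\eta/a=\log\omega\), and so
\begin{equation}\label{eq:jump}
  \prod_{e\in E_v}\frac{M_e(v)}{M_e(v-)}
  =\prod_{e\in E_v}\Big(1+\frac{I_e}{W_e(v-)}\Big)^\eta
  \le\exp(h)\le\min\{1+\omega h,\ \omega\}.
\end{equation}

\emph{Poisson births.} Let \((v_1,v_2]\) contain no birth time of \(F\). Between
the births in this interval, \(M'(v)=-\beta\eta|E_v|M(v)/v\). At each birth,
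\eqref{eq:jump} gives \(M(v)-M(v-)\le\omega hM(v-)\). This bound is linear in the
indicators \(I_e\), so their joint law is irrelevant. If \(e\in E_v\) has older
entry \(\x=(x,s)\), then by \eqref{eq:normal} and \eqref{eq:a}, births with
\(I_e=1\) occur at rate
\[
  \int_{\T_t}\varphi\left(\frac{v\,|x-z|^d}{f(Z_{\x}(v-))}\right)\dd z
  \le\frac{f(Z_{\x}(v-))}{v}\le\frac{\beta W_e(v-)}{\omega v}.
\]
Replacing the jumps by their compensators, we find that
\[
  \EE_FM(v_2)-\EE_FM(v_1)
  \le\EE_F\int_{v_1}^{v_2}M(v-)\sum_{e\in E_v}
  \left(\frac{\omega\eta}{W_e(v-)}\cdot\frac{\beta W_e(v-)}{\omega v}
  -\frac{\beta\eta}{v}\right)\dd v=0 .
\]

\emph{Prescribed births.} Let \(\y=(y,u)\in F\), and let \(E'\) be the set of
pairs in \(E\) whose younger entry is \(\y\). For \(e=((x,s),\y)\in E'\) we have
\(u|x-y|^d=q(e)(u/s)^\beta\). By \eqref{eq:rule}, \eqref{eq:envelope} and
\(f(k)\le k+a\),
\[
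  \PP_F\{e\text{ is an edge}\mid\cF_{u-}\}
  \le c\,q(e)^{-\eta}(s/u)^{\beta\eta}\,W_e(u-)^\eta
  =bK(e)\,M_e(u-).
\]
Hence \(\EE_F[M_e(u)\mid\cF_{u-}]\le M_e(u-)\). The variables \(M_e(u)\),
\(e\in E'\), are independent given \(\cF_{u-}\). Among the other factors only the
active ones can jump at \(u\), so \eqref{eq:jump} gives
\[
  M(u)\le\omega\,\1\{u\le\sigma\}
  \prod_{e\in E\setminus E'}M_e(u-)\prod_{e\in E'}M_e(u).
\]
It follows that \(\EE_F[M(u)\mid\cF_{u-}]\le\omega M(u-)\), which completes the
proof.
\end{proof}

\section{The link graph}\label{sec:links}

\begin{definition}
Two distinct vertices \(\x,\y\) of \(G^t\) are \emph{linked} if
\(q(\x,\y)\le1\), if they are adjacent in \(G^t\), or if they have a common
child in \(G^t\). The \emph{link graph} \(H\) has the same vertices as \(G^t\),
and its edges are the linked pairs.
\end{definition}

Links are read off from \(G^t\) before percolation, and they have no effect on
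the degrees in~\eqref{eq:rule}. A sequence \((\x_0,\dots,\x_n)\) of distinct
vertices is an \emph{induced path} if \(\x_i\) and \(\x_j\) are linked exactly
when \(|i-j|=1\). A sequence of points is \emph{separated} if \(q(\x_i,\x_j)>1\)
whenever \(|i-j|\ge2\). Put \(D=\omega^3(b+b^2A)\).

\begin{proposition}\label{prop:path}
For \(n\ge1\) and \(P=\{\x_0,\dots,\x_n\}\),
\[
  \PP_P\{(\x_0,\dots,\x_n)\text{ is an induced path}\}
  \le\1\{(\x_0,\dots,\x_n)\text{ is separated}\}
  \prod_{i=1}^nD\,K(\x_{i-1},\x_i).
\]
\end{proposition}

\begin{proof}
Write \(K_i=K(\x_{i-1},\x_i)\) and \(R=\{i:q(\x_{i-1},\x_i)>1\}\). Suppose that
the sequence is an induced path. Then it is separated, and \(P\) contains no
triangle of \(H\). The parents of a vertex are pairwise linked, so every vertex
has at most two parents in \(P\).

Let \(S\) be the set of \(i\in R\) such that \(\x_{i-1}\) and \(\x_i\) are not
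adjacent in \(G^t\). For \(i\in S\), these two vertices have a common child
\(\z_i\). It forms a triangle of \(H\) with them, so \(\z_i\notin P\). The
\(\z_i\) are distinct, since none has three parents in \(P\). Let \(E\) consist
of the pairs \((\x_{i-1},\z_i)\) and \((\x_i,\z_i)\) for \(i\in S\), together
with the pairs \(\{\x_{i-1},\x_i\}\), ordered by age, for \(i\in R\setminus S\).
Each \(\x_j\) is the older entry of at most two of these pairs, and
\(\cA(P,E)\) occurs.

We take a union bound over \(S\subseteq R\) and over the distinct points
\(\z_i\in\cX\) with \(\z_i\succ\x_{i-1},\x_i\). Apply \eqref{eq:mecke}, and then
Proposition~\ref{prop:product} with \(F=P\cup\{\z_i:i\in S\}\), so that
\(|F|\le3n\). The probability in question is at most
\[
  \omega^{3n}\sum_{S\subseteq R}\ \prod_{i\in R\setminus S}bK_i\
  \prod_{i\in S}b^2\int_{\z\succ\x_{i-1},\x_i}K(\x_{i-1},\z)K(\z,\x_i)\dd\z
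  \le\omega^{3n}\prod_{i\in R}(b+b^2A)K_i ,
\]
by Lemma~\ref{lem:spatial}(ii). Since \(K_i=1\) for \(i\notin R\), the claim
follows.
\end{proof}

\section{Path first moment}\label{sec:moment}

Set
\[
  p_*=\frac1{4D}\min\left\{\frac1A,\frac{\rho-\beta}{J}\right\},
\]
fix \(0<p<p_*\), and put \(\lambda=Dp\). For \(n\ge0\) define the weight
\[
  w(\x_0,\dots,\x_n)
  =\1\{(\x_0,\dots,\x_n)\text{ is separated}\}
  \prod_{i=1}^n\lambda K(\x_{i-1},\x_i).
\]
It is invariant under reversal of the sequence, and cutting at any index \(j\)
gives
\begin{equation}\label{eq:cut}
  w(\x_0,\dots,\x_n)\le w(\x_0,\dots,\x_j)\,w(\x_j,\dots,\x_n).
\end{equation}
We need the total weight of the sequences that stay younger than both of their
endpoints, and of those that stay younger than their starting point:
\begin{align*}
  B(\x,\y)&=\sum_{n\ge1}\int_{\x_1,\dots,\x_{n-1}\succ\x,\y}
  w(\x,\x_1,\dots,\x_{n-1},\y)\dd\x_1\cdots\dd\x_{n-1},\\
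  Q(\x)&=\sum_{n\ge0}\int_{\x_1,\dots,\x_n\succ\x}
  w(\x,\x_1,\dots,\x_n)\dd\x_1\cdots\dd\x_n .
\end{align*}
The first terms of these sums are \(\lambda K(\x,\y)\) and \(1\), respectively.

\begin{lemma}\label{lem:sum}
For all \(\x=(x,s)\) and \(\y\), we have \(B(\x,\y)\le2\lambda K(\x,\y)\) and
\(Q(\x)\le2s^{-\rho}\).
\end{lemma}

\begin{proof}
Let \(B_m\) and \(Q_m\) be the sums restricted to \(n\le m\). We prove the bounds
for them by induction on \(m\). They hold for \(B_1\) and \(Q_0\).

In \(B_{m+1}(\x,\y)\), the terms with \(n\ge2\) vanish unless \(q(\x,\y)>1\), by
separation. In these terms, cut the sequence at the oldest point \(\z\) among
\(\x_1,\dots,\x_{n-1}\). Each of the two pieces has at most \(m\) steps and stays
younger than its endpoints. By \eqref{eq:cut}, the induction hypothesis and
Lemma~\ref{lem:spatial}(ii),
\begin{align*}
  B_{m+1}(\x,\y)
  &\le\lambda K(\x,\y)
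  +\1\{q(\x,\y)>1\}\int_{\z\succ\x,\y}B_m(\x,\z)B_m(\z,\y)\dd\z\\
  &\le(\lambda+4A\lambda^2)K(\x,\y)\le2\lambda K(\x,\y).
\end{align*}
This proves the bound on \(B\).

In the terms of \(Q_{m+1}(\x)\) with \(n\ge1\), cut at the oldest point \(\y\)
among \(\x_1,\dots,\x_n\). The first piece is counted by \(B(\x,\y)\) and the
second by \(Q_m(\y)\). Hence, by Lemma~\ref{lem:spatial}(i),
\begin{align*}
  Q_{m+1}(\x)
  &\le1+\int_{\y\succ\x}B(\x,\y)Q_m(\y)\dd\y
  \le1+4\lambda J\int_s^1s^{-\beta}u^{\beta-1-\rho}\dd u\\
  &\le1+\frac{4\lambda J}{\rho-\beta}\,s^{-\rho}\le2s^{-\rho}.\qedhere
\end{align*}
\end{proof}

\section{From paths to components}\label{sec:components}

\begin{proof}[Proof of Theorem B]
Call an induced path \((\x_0,\dots,\x_n)\), \(n\ge0\), \emph{open} if all its
vertices are retained. Retention is independent of \(G^t\), and
\(p^{n+1}D^n\le\lambda^n\). By \eqref{eq:mecke} and
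Proposition~\ref{prop:path}, the expected number of open paths in a measurable
set of sequences is at most the integral of \(w\) over that set.

Let \(\varepsilon=k^{-1/\rho}\). Let \(X\) be the number of open paths that
start at their oldest vertex and for which this vertex is born by time
\(\varepsilon\). Let \(Y\) be the number of open paths all of whose vertices are
born after time \(\varepsilon\). For \(Y\) we cut each sequence at its oldest
point and reverse the first piece. Lemma~\ref{lem:sum} then gives
\begin{align*}
  \EE X&\le\int_{\T_t\times(0,\varepsilon]}Q(\x)\dd\x
  \le\frac{2t\,\varepsilon^{1-\rho}}{1-\rho},
  &
  \EE Y&\le\int_{\T_t\times(\varepsilon,1]}Q(\x)^2\dd\x
  \le\frac{4t\,\varepsilon^{1-2\rho}}{2\rho-1}.
\end{align*}

Let \(\Hp\) be the subgraph of \(H\) induced by the retained vertices. It
contains \(\Gp^t\), and every shortest path in \(\Hp\) is an open path. So any two
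vertices of a component \(\cC\) of \(\Hp\), distinct or not, are the endpoints of
an open path in \(\cC\). The components whose oldest vertex is born by time
\(\varepsilon\) therefore contain at most \(X\) vertices in total. The other
components satisfy \(\sum_{\cC}|\cC|^2\le Y\), so those among them with
\(|\cC|\ge k\) contain at most \(Y/k\) vertices in total. Thus
\(N_k\le X+Y/k\). Since
\(\varepsilon^{1-\rho}=\varepsilon^{1-2\rho}/k=k^{1-1/\rho}\), we obtain
\[
  \EE N_k\le C_\rho\,t\,k^{1-1/\rho}.
\]
Finally, \(|C_1(\Gp^t)|\ge k\) implies \(N_k\ge k\), and Markov's inequality
gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (i) is \cite[Proposition~14]{JM17}. For part (ii), fix any
\(\rho\in(\max\{\gamma,1/2\},1)\) and take \(p_*\) from Theorem~B. For
\(0<p<p_*\), \(\alpha>0\) and \(t\ge1/\alpha\),
\[
  \PP\{|C_1(\Gp^t)|\ge\alpha t\}
  \le C_\rho\,\alpha^{-1/\rho}\,t^{1-1/\rho},
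\]
which tends to zero as \(t\to\infty\).
\end{proof}

\begin{remark}[Infinite volume]
Theorem~B also recovers the infinite-volume result of~\cite{GM26}. By
\cite[Proposition~5]{JM15}, the graphs \(G^t\) can be coupled with their limit
\(G^\infty\) on \(\R^d\times(0,1]\) so that, almost surely, each vertex has the
same neighbours in both graphs for all large \(t\). By translation invariance
and Fatou's lemma, the expected number of vertices of \(\Gp^\infty\) positioned
in a unit cube whose component has at least \(k\) vertices is at most
\(C_\rho k^{1-1/\rho}\). Hence \(\Gp^\infty\) almost surely has no infinite
component for \(p<p_*\).
\end{remark}

\begin{remark}[Scope and the critical line]
The proof of Theorem~B uses only \eqref{eq:normal}, \eqref{eq:envelope} and
\eqref{eq:a}. In particular, neither \(f\) nor \(\varphi\) has to be monotone.
The strict inequality is used to leave room for \(\beta>\gamma\) in
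\eqref{eq:a} while keeping \(\kappa>0\) in Lemma~\ref{lem:spatial}. Like
\cite{GM26}, we leave the case \(\delta(1/\gamma-1)=1\) open.
\end{remark}

\end{document}
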